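\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}
\title{\bf Scale free solutions of ordinary differential equations under time inversion: existence on geometric scales and the limits of their regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Datta proposed that the equation $t\,dx/dt=x$ acquires new scale free solutions when time changes by inversions over a hierarchy of scales. For the ordinary derivative this is false. We prove that it is true when the derivative itself is computed from inversions over scales $h_n\to0$. If $h_{n+1}\le h_n/37$, in particular on every eighth power of the golden mean, the equation has nonclassical continuous scale free solutions, which satisfy it at every point. Uniqueness then fails for every first order equation with a $C^1$ right hand side. Equivalently, Khintchine's theorem on the symmetric derivative fails along a geometric sequence of increments. On geometric scales no new solution is H\"older continuous. On the scales $h_{n+1}=h_n^\theta$, new solutions of every H\"older exponent below one exist if and only if $\theta\ge2$.
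\end{abstract}
\begin{center} PACS Numbers: 02.30.Hq; 05.45.Df \end{center}

\section{Introduction}

In elementary calculus a function with zero derivative is constant, and so the equation $t\,dx/dt=x$ has only the solutions $x=ct$. Datta \cite{D} suggested that time may also pass from an instant $t_-$ to an instant $t_+$ by an inversion, over the scales $\nu^n$, where $\nu=(\sqrt5-1)/2$. He argued that this produces solutions $x=t\,\Phi(\ln t)$, with $\Phi$ nonconstant, which have one continuous derivative but not two. Datta and Bose \cite{DB} later claimed families of higher smoothness. These claims cannot hold as stated, since every differentiable solution satisfies $(x/t)'=0$.

We show that the proposal nevertheless has a correct form. We take the derivative to be the limit of the difference quotients between inversely related instants, over a given sequence of scales. It agrees with the ordinary derivative wherever the latter exists. We construct nonconstant continuous functions $\Phi$ for which it vanishes \emph{at every point}, even when the scales decrease only geometrically. Unlike the Cantor staircase, these functions need no exceptional set. We also prove bounds on how regular they can be.

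The question belongs to the theory of the symmetric derivative. If all increments are allowed, a continuous function with zero symmetric derivative is constant. This goes back to Khintchine \cite{K}; see \cite[Ch.~5]{T}. Freiling and Rinne \cite{FR} proved the same for the approximate symmetric derivative, where a set of increments of density zero is ignored. We know of no earlier counterexample on an interval for a fixed sequence of increments.

The closest work is that of Kozma and Olevski\u\i\ \cite{KO}. They found a nonzero trigonometric series, with coefficients tending to zero, whose partial sums of certain orders $n_k$ tend to zero everywhere. They showed that this is impossible if $n_{k+1}=n_k^{1+o(1)}$, and asked for the critical exponent. Our Theorems 2 and 3(b) follow their general plan: nested supports for the example, and Baire category with a squaring inequality for uniqueness. In our setting the two meet at the exponent 2. Our main result, Theorem 1, concerns geometric scales and needs a different construction.

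Sec.~2 defines the derivative and states the results. Sec.~3 shows the basic mechanism on sparse scales, and Sec.~4 proves the main theorem. Sec.~5 gives the bounds on regularity. Differential equations are treated in Sec.~6, and Sec.~7 records what remains open.

\section{Time inversion}

Fix scales $h_1>h_2>\dots\to0$. For $t>0$ the instants $t_\pm=te^{\pm h_n}$ satisfy $t_-/t=(t_+/t)^{-1}$, which is the local inversion of \cite{D}. We define
\begin{equation}\label{D}
Dx(t)=\lim_{n\to\infty}\frac{x(t_+)-x(t_-)}{t_+-t_-}.
\end{equation}
This definition is our reading of the proposal and does not appear in \cite{D}. In logarithmic time $s=\ln t$, with $f(s)=x(e^s)$, it becomes
\begin{equation}
t\,Dx(t)=\delta f(s):=\lim_{n\to\infty}\frac{f(s+h_n)-f(s-h_n)}{2h_n}.
\end{equation}
Borrowing a term from $p$-adic analysis, we call a continuous $\Phi$ a \emph{pseudo-constant} if $\delta\Phi=0$ at every point. Since $\delta(e^s\Phi)=e^s\Phi+e^s\delta\Phi$, the continuous solutions of
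\begin{equation}\label{ode}
t\,Dx=x
\end{equation}
are exactly the functions $x=t\,\Phi(\ln t)$ with $\Phi$ a pseudo-constant.

\begin{theorem}
Let $h_{n+1}\le h_n/37$ for all $n$, and let $\varepsilon_n>0$ be arbitrary. There are a continuous $f:\mathbb R\to[0,1]$ and a compact set $K$ such that $f=0$ on $(-\infty,0]$, $f=1$ on $[37h_1,\infty)$, $f$ is locally constant off $K$, and
\begin{equation}\label{main}
|f(s+h_n)-f(s-h_n)|\le\varepsilon_n\qquad(s\in K,\ n\ge1).
\end{equation}
In particular, $f$ is a pseudo-constant if $\varepsilon_n=o(h_n)$.
\end{theorem}

\begin{theorem}
If $h_{n+1}\le h_n^2$ for all large $n$, then for every $0<\alpha<1$ there is a nonconstant $\alpha$-H\"older pseudo-constant.
\end{theorem}

\begin{theorem}
Let $0<\alpha\le1$. An $\alpha$-H\"older pseudo-constant on an open interval is constant in each of the following cases:

{\rm(a)} $\inf h_{n+1}/h_n>0$;

{\rm(b)} $h_{n+1}\ge h_n^\theta$ for all large $n$, where $1<\theta<2\alpha$.
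\end{theorem}

We add three remarks.

1. Inversions are essential. Suppose that $f$ is continuous and that the translation quotients $(f(s+h_n)-f(s))/h_n$ tend to zero everywhere. Then $f$ and $-f$ have nonnegative upper right Dini derivatives, so $f$ is constant.

2. A Lipschitz pseudo-constant is constant for any scales, because its ordinary derivative exists and vanishes almost everywhere. So $\alpha=1$ is impossible in Theorem 2.

3. Let $h_{n+1}=h_n^\theta$ with $\theta>1$. By Theorems 2 and 3(b), nonconstant pseudo-constants exist for every H\"older exponent below one if and only if $\theta\ge2$.

\section{Sparse scales}

We begin with one scale $h$. Consider an affine function on $[p,p']$, where $5h\le p'-p\le10h$, with end values $A\ne B$. Replace it by the function equal to $A$ on $[p,p+h]$, to $B$ on $[p+4h,p']$, and to $u_i(\tau)$ at $p+ih+\tau$, where $i=1,2,3$ and $0\le\tau\le h$.

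To define the $u_i$, fix an integer $M$ and cut $[0,h]$ into $4M+1$ equal parts. On each part one of the $u_i$ moves affinely and the other two rest. Start from $(u_1,u_2,u_3)=(A,B,A)$ and repeat $M$ times the four moves
\[
u_2\to A,\qquad u_1\to u_1+\frac{B-A}{M},\qquad u_2\to B,\qquad u_3\to u_3+\frac{B-A}{M}.
\]
End with $u_2\to A$. The final state is $(B,A,B)$, so the new function is continuous.

Call the intervals on which it moves \emph{ramps}. While $u_1$ moves, both of its neighbours at distance $h$ equal $A$. While $u_3$ moves, both of its neighbours equal $B$. While $u_2$ moves, $|u_1-u_3|\le|B-A|/M$. Thus \emph{for each ramp $R$, the function is constant on $R-h$ and on $R+h$, and these constants differ by at most $|B-A|/M$.}

\begin{proof}[Proof of Theorem 2]
Fix $0<\gamma<1-\alpha$. Put $\sigma_N=1$ and $\sigma_{n+1}=450\,n\sigma_n^2$ for $n\ge N$. Then
\[
\ln\sigma_{n+1}\le2^n\sum_{k\ge N}2^{-k}\ln(450k),
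\]
while $h_n\le\exp(-c2^n)$ for some $c>0$ and all large $n$. We can therefore take $N$ so large that $5h_N\le1$, and that $h_{n+1}\le h_n^2$ and $\sigma_{n+1}\le h_n^{-\gamma}$ for $n\ge N$.

Let $f_N$ rise from 0 to 1 on the single ramp $[0,1]$. Suppose that $f_n$ has Lipschitz constant at most $\sigma_n$ and that its ramps have length at least $5h_n$. Cut them into pieces of length between $5h_n$ and $10h_n$. On each piece make the replacement above, with $h=h_n$ and $M=\lceil10n\sigma_n\rceil$. This gives $f_{n+1}$.

Here $|B-A|\le10\sigma_nh_n$ and $4M+1\le45n\sigma_n$. So the new slopes are at most $\sigma_{n+1}$, and the new ramps have length at least $10h_n/\sigma_{n+1}\ge5h_{n+1}$. The induction continues.

Over a distance $r$, the function $f_{n+1}-f_n$ changes by at most
\[
\min(20\sigma_nh_n,\,2\sigma_{n+1}r)\le2h_n^{1-\alpha-\gamma}r^\alpha .
\]
The coefficients are summable, so $f_n$ converges to a nonconstant $\alpha$-H\"older function $f$. Each $f_n$ is later altered only inside its ramps. A point $s$ that lies in a ramp of every generation therefore satisfies $|f(s+h_n)-f(s-h_n)|\le h_n/n$ for $n\ge N$. Near any other point $f$ is constant.
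\end{proof}

\section{Geometric scales}

On geometric scales the ramps of Sec.~3 would be far shorter than the next scale, so the scales cannot be treated separately. Instead we keep a growing list of scales that are prepared but not yet settled. At each of them the function is built from triples of cells whose outer members are identical. The middle cell can then play the part of $u_2$. The difficulty is to move it without spoiling the other scales on the list. We first take $h_n=37^{-n}$.

\subsection{Stages and refinements}

Among the letters $0,\dots,36$, the multiples of 4 are \emph{separators}. The others form nine \emph{blocks}. Block $i$ consists of the \emph{left}, \emph{middle} and \emph{right} letters $4i-3$, $4i-2$, $4i-1$. Left and right letters are called \emph{outer}.

A word $w=w_1\dots w_m$ labels the closed \emph{cell} of length $37^{-m}$ with left end $\sum w_j37^{-j}$. We write $F_w$ for the restriction of a function $F$ to this cell, reparametrised by $[0,1]$. The words $w\pm e_j$ are obtained by changing $w_j$ to $w_j\pm1$. Their cells are the translates of the cell of $w$ by $\pm37^{-j}$. If $w_j$ is outer, $w^{(j)}$ is obtained by replacing $w_j$ with the middle letter of its block.

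A \emph{stage} of depth $m$ consists of a continuous $F$ on $[0,1]$ and a set of \emph{live} words of length $m$, none containing a separator. All other words of length $m$ are \emph{dead}. We require $F_w$ to be affine for live $w$ and constant for dead $w$. Let $r$ denote the largest oscillation of any $F_w$.

For live $w$, let $a_j^-(w)$ and $a_j^+(w)$ be the values of $F$ on the dead cells obtained by replacing $w_j$ with the separators before and after its block. They depend only on $w_1,\dots,w_{j-1}$ and the block of $w_j$, because $F$ is constant on the whole cell of any word that ends in a separator.

Position $j\le m$ is \emph{settled} if, for every live $w$, both words $w\pm e_j$ are dead and $|F_{w+e_j}-F_{w-e_j}|\le\varepsilon_j$. It is \emph{ready with defect $d$} if the following hold.
\begin{itemize}
\item[(R1)] If $w$ is any word with $w_j$ middle, then $w-e_j$ and $w+e_j$ are both live or both dead, and $F_{w-e_j}=F_{w+e_j}$.
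\item[(R2)] If $w$ is live and $w_j$ is outer, then $w^{(j)}$ is live, and every value of $F_{w^{(j)}}$ is within $d$ of both $a_j^-(w)$ and $a_j^+(w)$.
\end{itemize}

A \emph{refinement} produces a stage of depth $m+1$. For each live $w$ we choose as data numbers $v_0,\dots,v_9$, with $v_0=F_w(0)$ and $v_9=F_w(1)$, and a set $L\subset\{1,\dots,9\}$ containing every $i$ with $v_{i-1}\ne v_i$. Inside the cell of $w$, the new function equals $v_i$ on the subcell of the separator $4i$. On the three subcells of block $i$ it runs affinely through
\[
v_{i-1}\to v_i,\qquad v_i\to v_{i-1},\qquad v_{i-1}\to v_i .
\]
The new live words are the words $wl$ with $w$ live and $l$ in a block belonging to $L(w)$. Nothing changes on dead cells.

\begin{lemma}
After a refinement, settled positions remain settled, and position $m+1$ is ready with defect the new value of $r$. A ready position $j$ remains ready with the same defect, provided that:
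\begin{itemize}
\item[\rm(i)] if $w_j$ is middle and $w\pm e_j$ are live, these two words receive the same data;
\item[\rm(ii)] if $w$ is live, $w_j$ is outer and $i\in L(w)$, then $i\in L(w^{(j)})$, and $v_{i-1}(w^{(j)})$ and $v_i(w^{(j)})$ are values of $F_{w^{(j)}}$.
\end{itemize}
\end{lemma}

\begin{proof}
Extensions of dead words are dead and keep their values. So settled positions remain settled, and the numbers $a_j^\pm$ are unchanged. In the new position, the three subcells of a block are live or dead together, and the outer two carry the same function. The values on the middle one lie between the adjacent separator values $v_{i-1}$ and $v_i$. Finally, (i) preserves (R1) and (ii) preserves (R2).
\end{proof}

\subsection{Settling one scale}

\begin{lemma}
Suppose that the positions below $n$ are settled and that the positions $n,\dots,m$ are ready. Let position $n$ have defect $d$, and let $r\le d$. Then finitely many refinements, at least one, give a stage in which:
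\begin{itemize}
\item the positions up to $n$ are settled;
\item the positions $n+1,\dots,m$ are ready with their former defects;
\item all new positions are ready with defect $d/2$, and $r\le d/2$.
\end{itemize}
On the cell of an original live word $w$, the new values lie in the range of $F_w$, unless $w_n$ is middle and $w\pm e_n$ are live. In that case they lie in the convex hull of this range and $a_n^\pm(w)$.
\end{lemma}

\begin{proof}
\emph{Step 1: subdividing.} Refine with equally spaced $v_i$ and $L=\{1,\dots,9\}$. Conditions (i) and (ii) hold at every ready position, and $r$ is divided by 9. Do this at least once, and continue until $r\le\varepsilon_n$.

\emph{Step 2: taking turns.} Say that $w$ \emph{moves in block $i$} if $v_0=\dots=v_{i-1}$ and $v_i=\dots=v_9$. Refine once, treating each live $w$ as follows.
\begin{itemize}
\item If $w_n$ is left, $w$ moves in block 1 and $L=\{1\}$.
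\item If $w_n$ is right, $w$ moves in block 2 and $L=\{2\}$.
\item If $w_n$ is middle, $w$ moves in block 3. We take $L=\{1,2,3\}$ if $w\pm e_n$ are live, and $L=\{3\}$ otherwise.
\end{itemize}
This does not change $r$. Let $j>n$. The data depend only on $F_w$, on $w_n$ and on whether $w\pm e_n$ are live, so (i) follows from (R1) at $j$. If $w_j$ is outer and $w\pm e_n$ are live, then so are $w^{(j)}\pm e_n$, by (R2) at $j$. Hence $L(w)\subset L(w^{(j)})$ in all cases, and (ii) holds.

Let $p$ be the position just created. At this and later depths, call a live word $w$ \emph{waiting} if $w_n$ is middle, $w_p$ lies in block 1 or 2, and all letters after $w_p$ lie in block 5. Its \emph{target} $T$ is $a_n^-(w)$ if $w_p$ is in block 1, and $a_n^+(w)$ if $w_p$ is in block 2. The following statements now hold, by Step 2 and by (R2) at position $n$ before that step.
\begin{itemize}
\item[(W1)] If $w$ is waiting, then $F_w$ is a constant $c$ with $|c-T|\le d$.
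\item[(W2)] If $y$ is live and $y_n$ is left, then $y_p$ lies in block 1 and all later letters lie in block 5. Moreover $y^{(n)}$ is either waiting, or dead with value $a_n^-(y)$. The same holds for right letters, with block 2 and $a_n^+(y)$.
\end{itemize}

\emph{Step 3: reaching the targets.} For a waiting word $w$, let $\kappa(w)$ be the number of its middle letters in positions after $n$. Let $k$ be the least value of $\kappa$ on waiting words. Refine the waiting words by the following table, in which $b=(c+T)/2$.
\[
\begin{array}{c|cccccccccc|c}
\kappa(w)&v_0&v_1&v_2&v_3&v_4&v_5&v_6&v_7&v_8&v_9&L\\ \hline
k&c&b&T&T&T&T&T&T&b&c&\{1,2,8,9\}\\
k+1&c&c&c&b&T&T&b&c&c&c&\{1,\dots,9\}\setminus\{5\}\\
\ge k+2&c&c&c&c&c&c&c&c&c&c&\{1,\dots,9\}
\end{array}
\]
Every other live word moves in block 5, with $L=\{5\}$. By (W1) we still have $r\le d/2$.

We check Lemma 1 at each position $j>n$. If $w_j$ is middle and $w\pm e_j$ are live, these two words carry the same function. They are both waiting or both not, and if they are waiting they have the same $\kappa$ and $T$. This gives (i).

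For (ii), let $w$ be live with $w_j$ outer. Then $w^{(j)}$ is live, has the same $n$th letter, and has all its letters in the same blocks as $w$. So the two words are both waiting or both not. If they are not, both move in block 5 and (ii) is clear. If they are, then $\kappa(w^{(j)})=\kappa(w)+1$. When $\kappa(w)=k$, the word $w^{(j)}$ uses the second row, which is live and equal to $c$ in blocks 1, 2, 8 and 9. When $\kappa(w)>k$, it uses the third row, which is live and equal to $c$ in all blocks. This proves (ii).

In block 5 the first two rows give dead words with value $T$, and the third gives waiting words with value $c$. So (W1) and (W2) persist. The new waiting words all come from the third row. Thus the least value of $\kappa$ has risen by at least 2, while the greatest has risen by at most 1. We repeat Step 3, and after finitely many repetitions no word is waiting.

Position $n$ is then settled. Indeed, if $y$ is live and $y_n$ is outer, (W2) shows that $y\pm e_n$ are dead and have equal values. If $w$ is live and $w_n$ is middle, then $w\pm e_n$ are dead, since otherwise $w$ would be waiting by (W2). At the end of Step 1, the prefixes of these two words carried the same function, by (R1), and its oscillation was at most $\varepsilon_n$. Words with an outer $n$th letter never wait, so the values on both cells have stayed in the range of that function. They therefore differ by at most $\varepsilon_n$.

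Values outside the range of $F_w$ arise only from the targets of waiting words. By Step 2, these descend from words $w$ with $w_n$ middle and $w\pm e_n$ live. This proves the last assertion.
\end{proof}

\subsection{Proof of Theorem 1}

Start from $F(u)=u$, with the empty word live, and refine once as in Step 1. Call the result $F^0$. Suppose that $F^k$ is a stage of depth $m$ with $r\le2^{-k}$, in which the positions below some $n\le m$ are settled and the others are ready with defect $2^{-k}$. Apply Lemma 2 with $d=2^{-k}$ to the positions $n,\dots,m$ in turn. This gives a deeper stage $F^{k+1}$, in which all positions up to $m$ are settled. Its other positions are ready with defect $2^{-k-1}$, and $r\le2^{-k-1}$.

The changes made in these applications do not add up. Let $w$ be live in $F^k$. By Lemma 2, and because extensions of dead words are dead, the values of $F^{k+1}$ on the cell of $w$ lie in the convex hull of
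\begin{itemize}
\item the values of $F^k_w$, and
\item the numbers $a_j^\pm(w)$, for those $j\in[n,m]$ with $w_j$ middle and $w\pm e_j$ live in $F^k$.
\end{itemize}
By $r\le2^{-k}$ and (R2), each of these is within $2^{-k}$ of every value of $F^k_w$. Hence $\|F^{k+1}-F^k\|_\infty\le2^{-k}$. The limit $F$ is continuous, takes values in $[0,1]$, and has $F(0)=0$ and $F(1)=1$.

Let $E$ be the compact set of points that lie in a live cell at every depth. Then $F$ is locally constant off $E$. Every position is eventually settled and dead cells never change, so
\begin{equation}\label{F}
|F(u+37^{-n})-F(u-37^{-n})|\le\varepsilon_n\qquad(u\in E,\ n\ge1).
\end{equation}
Every $u\in E$ has a base 37 expansion without separators.

It remains to pass to general scales. For an infinite word $w$ put
\[
\pi(w)=\sum w_nh_n,\qquad \beta(w)=\sum w_n37^{-n}.
\]
Since $36\sum_{k>n}h_k\le h_n$, the map $\pi$ is nondecreasing in the lexicographic order. It can identify two words only if they are the two base 37 expansions of one number. Put $\psi(s)=\max\{\beta(w):\pi(w)\le s\}$ for $s\ge0$, and $\psi(s)=0$ for $s<0$. Then $\psi\circ\pi=\beta$. The function $\psi$ is nondecreasing and maps onto $[0,1]$, so it is continuous. It equals 1 on $[37h_1,\infty)$.

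Take $f=F\circ\psi$ and $K=\psi^{-1}(E)$. Then $f$ is locally constant off $K$. Let $u=\beta(w)\in E$, where $w$ has no separators. Applying $\psi\circ\pi=\beta$ to $w\pm e_n$ gives
\[
\psi(\pi(w)\pm h_n)=u\pm37^{-n}\qquad(n\ge1).
\]
As $\psi$ is monotone and $h_n\to0$, it follows that $\psi^{-1}(u)=\{\pi(w)\}$. So $K$ is compact, and (\ref{main}) follows from (\ref{F}). \hfill$\Box$

\section{Rigidity}

Both parts of Theorem 3 rest on a parity count.

\begin{lemma}
Let $f$ be continuous on $[a,b]$, let $0<2h\le b-a$, and let $c,c'$ be two levels, possibly equal. Suppose that $f$ is below both levels on $[a,a+2h]$ and above both on $[b-2h,b]$. Suppose also that $f(a+kh)>c$ if and only if $f(a+kh)>c'$, for all integers $k$ with $a+kh\in[a,b]$. Then there is $s\in[a+h,b-h]$ such that $f(s)$ is one of the levels, and the other lies in the closed interval between $f(s-h)$ and $f(s+h)$.
\end{lemma}

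\begin{proof}
Let $m=\lfloor(b-a)/h\rfloor-1$. Put $c_k=c$ for even $k$ and $c_k=c'$ for odd $k$. For $0\le\tau\le h$ and $0\le k\le m$, let $\chi_k(\tau)$ be 1 if $f(a+\tau+kh)>c_k$, and 0 otherwise. Then $\chi_0\equiv0$ and $\chi_m\equiv1$. Put
\[
Q(\tau)=\sum_{k=0}^{m-1}\chi_k(\tau)\chi_{k+1}(\tau).
\]
By hypothesis $\chi_k(h)=\chi_{k+1}(0)$ for $k<m$, and so $Q(h)=Q(0)+1$.

Suppose that there is no such $s$. The function $\chi_k$ can jump at $\tau$ only if $f(a+\tau+kh)=c_k$, and then $0<k<m$. In that case the two neighbouring values lie strictly on one side of the other level. So $\chi_{k-1}$ and $\chi_{k+1}$ are equal and constant near $\tau$, and $\chi_k(\chi_{k-1}+\chi_{k+1})$ is even there. Hence $Q$ is constant modulo 2, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let $f$ be a nonconstant $\alpha$-H\"older pseudo-constant. Let $E$ now denote the closed set of points at which $f$ is not locally constant. Off $E$ the function takes only countably many values. By Baire's theorem applied to $E$, there are $N$ and a compact interval $J$, whose interior meets $E$, such that
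\begin{equation}\label{baire}
|f(s+h_n)-f(s-h_n)|\le h_n\qquad(s\in E\cap J,\ n\ge N).
\end{equation}
Let $\omega$ be the modulus of continuity of $f$ on $J$. By Remark 2 of Sec.~2, $f$ is not Lipschitz on $J$. Since $\omega$ is subadditive, $\omega(r)/r\to\infty$ as $r\to0$.

(a) Let $r_k$ maximise $\omega(r)r^{-\alpha/2}$ on $(0,1/k]$. Then $\omega(ur_k)\le u^{\alpha/2}\omega(r_k)$ for $0<u\le1$. In particular, $f$ changes by exactly $\omega(r_k)$ in absolute value across some interval $[s_k,s_k+r_k]\subset J$. The functions
\[
g_k(u)=\frac{f(s_k+ur_k)-f(s_k)}{f(s_k+r_k)-f(s_k)},\qquad0\le u\le1,
\]
are equicontinuous. Pass to a subsequence converging uniformly to some $g$, with $g(0)=0$ and $g(1)=1$. Choose $\eta>0$ such that $g<1/3$ on $[0,2\eta]$ and $g>2/3$ on $[1-2\eta,1]$. The ratios of the scales are bounded below, so along a further subsequence there are $n_k$ with $h_{n_k}/r_k\to h\in(0,\eta]$.

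Choose $c\in(1/3,2/3)$ such that $g$ is not identically $c$ on any interval. If $g(u)=c$, there are then $u_k\to u$ with $s_k+u_kr_k\in E$. Since $h_{n_k}/\omega(r_k)\to0$, (\ref{baire}) gives
\begin{equation}\label{refl}
g(u)=c\quad\Longrightarrow\quad g(u-h)=g(u+h).
\end{equation}
Lemma 3 with $c'=c$ now yields $u$ with $g(u-h)=g(u)=c$. Applying (\ref{refl}) repeatedly gives $g(u-2h)=c$, $g(u-3h)=c$, and so on. These points eventually enter $[0,2\eta]$, a contradiction.

(b) For small $A>0$, let $\rho(A)$ be the least $r$ with $\omega(r)=A$, and put $S(A)=A/\rho(A)$. Then $S(A)\to\infty$ as $A\to0$. H\"older continuity gives $\rho(A)\ge c_1A^{1/\alpha}$ with $c_1>0$. Let $h$ be the largest scale with $2h\le\rho(A/3)$. For small $A$, (\ref{baire}) holds at this scale, and
\begin{equation}\label{next}
c_2A^{\theta/\alpha}\le h\le A/2
\end{equation}
with $c_2>0$. We claim that
\begin{equation}\label{square}
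S(h)\ge S(A)^2/216 .
\end{equation}

Take $[a,b]\subset J$ of length $\ell=\rho(A)$ with $|f(b)-f(a)|=A$. We may assume that $f(b)>f(a)$. The values $f(a+kh)$ cut the open middle third of $[f(a),f(b)]$ into at most $\ell/h+2\le2\ell/h$ open intervals. By the Cauchy--Schwarz inequality, the pairs $(c,c')$ lying in a common interval form a set of area at least $A^2h/(18\ell)$.

Lemma 3 applies to each such pair, because $\omega(2h)\le A/3$. For almost every pair, neither level is a value taken off $E$, so the resulting point $s$ lies in $E$. By (\ref{baire}), either $(c,c')$ or $(c',c)$ then belongs to
\[
\{(f(s),y):\ a\le s\le b-h,\ |y-f(s+h)|\le h\}.
\]
Cut $[a,b-h]$ into at most $2\ell/\rho(h)$ intervals of length at most $\rho(h)$. Each contributes to this set only points of one rectangle with sides $h$ and $3h$. Hence $A^2h/(18\ell)\le12h^2\ell/\rho(h)$, which is (\ref{square}).

Now take $A_0$ small, with $S(A_0)\ge432$, and let $A_{j+1}$ be the scale $h$ attached to $A_j$. By (\ref{square}), $S(A_j)\ge2^{2^j}$. By (\ref{next}) and $\theta/\alpha<2$, we have $\ln(1/A_j)=o(2^j)$. This contradicts $S(A)\le c_1^{-1}A^{1-1/\alpha}$.
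\end{proof}

Two consequences should be noted.

1. Let $V$ be continuous. Under either hypothesis of Theorem 3, every locally $\alpha$-H\"older solution of $Dx=V(t,x)$ is classical. To see this, subtract a primitive of $V(t,x(t))$ and pass to logarithmic time.

2. None of the tolerances $\varepsilon_n$ in Theorem 1 can be zero. Otherwise (\ref{refl}) would hold for $f$ itself, with $h=h_n$ and all but countably many $c$, and the same contradiction would follow.

\section{Applications}

Throughout this section $h_{n+1}\le h_n/37$ for all large $n$. Apply Theorem 1 to a tail of the sequence. This gives pseudo-constant \emph{steps}, which pass from 0 to 1 within an arbitrarily short interval.

It follows that \emph{every continuous $g:\mathbb R\to\mathbb R$ is a uniform limit of pseudo-constants}. Take a locally finite partition on whose intervals $g$ has small oscillation, and join the values of $g$ at consecutive division points by multiples of steps. If $g$ is periodic, the approximation can be given the same period.

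\subsection{Scale free solutions}

Let $\Lambda>1$, and let $\Phi$ be a nonconstant pseudo-constant of period $\ln\Lambda$ with $\Phi(0)=1$. Then $x=t\,\Phi(\ln t)$ solves (\ref{ode}) at every $t>0$ and is not linear. It satisfies
\[
x(1)=1,\qquad x(\Lambda t)=\Lambda x(t).
\]
Since $\nu^{-8}=46.97\ldots>37$, we may take the scales $h_n=\nu^{8n}$ and $\Lambda=1/\nu$.

If $U$ is uniformly distributed over a period, then $t\,\Phi(\ln t+U)$ is a random solution. Its law is invariant under all the rescalings $x(t)\mapsto\lambda^{-1}x(\lambda t)$. On the other hand, steps allow us to prescribe arbitrary values of a pseudo-constant at the integers. The equation therefore selects no particular spectrum or probability law for the fluctuations.

\subsection{Finitely differentiable solutions}

With the same periodic $\Phi$ and any integer $k\ge1$, put
\[
x_k(t)=\frac1{(k-1)!}\int_0^t(t-u)^{k-1}\Phi(\ln u)\,du .
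\]
Then $x_k$ is $C^k$ on $(0,\infty)$, $x_k(\Lambda t)=\Lambda^kx_k(t)$, and $Dx_k^{(k)}=0$ everywhere. It is not $k+1$ times differentiable, since a differentiable pseudo-constant is constant. So scale free solutions with exactly one continuous derivative, as sought in \cite{D}, do exist for the second order equation $Dx'=0$. Every finite degree of smoothness occurs at the corresponding order.

\subsection{General equations}

Let $V$ be $C^1$ near $(t_0,x_0)$, where $t_0>0$. Let $X(t,c)$ be the classical solution of $x'=V(t,x)$ with $X(t_0,c)=c$. For a pseudo-constant $\Phi$ with values near $x_0$, put $x(t)=X(t,\Phi(\ln t))$. Writing $\Phi_\pm=\Phi(\ln t_\pm)$, we have
\[
x(t_+)-x(t_-)=\int_{t_-}^{t_+}V(u,X(u,\Phi_+))\,du+O(|\Phi_+-\Phi_-|).
\]
The last term is $o(h_n)$, so $Dx=V(t,x)$ at every $t$ near $t_0$. The map $c\mapsto X(t,c)$ is injective, and the initial condition only requires $\Phi(\ln t_0)=x_0$. Hence \emph{every such initial value problem has a continuum of continuous local solutions}.

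\section{Concluding remarks}

Inversions over a discrete hierarchy of scales do enlarge the solution space of an ordinary differential equation, while translations over the same scales do not. For a first order equation the new solutions are never everywhere differentiable, and on geometric scales they are not even H\"older continuous. Our results give no special role to the golden mean, since any ratio up to $1/37$ and any $\Lambda>1$ serve equally well.

The constant 37 comes from the nine blocks of Sec.~4, and we do not claim that it is optimal. For $h_n=\lambda^n$ with $1/37<\lambda<1$, which includes the full sequence $\nu^n$, Theorem 3 excludes new H\"older solutions. Whether new solutions that are merely continuous exist for these ratios remains open.

\end{document}
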